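\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=27mm]{geometry}
\renewcommand{\baselinestretch}{1.15}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Irreducible Triangulations Have Many Saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joret and Wood showed that an irreducible triangulation of a surface with Euler genus $g\geq1$ has at most $13g-4$ vertices.
We give a short proof, based on Euler's formula and a random ordering of the vertices.
It also yields the bound $11g$, which is stronger for $g\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Contracting edges for as long as possible reduces any triangulation of a surface to an irreducible one. Barnette and Edelson~\cite{BE} showed that, on a fixed surface, this process has only finitely many possible outcomes. How many vertices can these outcomes have? This paper gives a simpler proof of the best known answer, and lowers the constant.

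Graphs are finite and simple, and surfaces are closed and connected; our terminology follows~\cite{MT}. A \emph{triangulation} is a graph $G$ with a 2-cell embedding in a surface, in which all faces are triangles and no two faces have more than one edge in common. It is \emph{irreducible} if no edge can be contracted (merging the resulting parallel edges) to give a triangulation of the same surface. Write $F(G)$ for the set of faces. The \emph{Euler genus} $g$ of the surface satisfies Euler's formula
$$|V(G)|-|E(G)|+|F(G)|=2-g\enspace.$$

The first bound linear in $g$ was $171g-72$, due to Nakamoto and Ota~\cite{NO}. Joret and Wood~\cite{JW} reduced it to $13g-4$. Both proofs rest on the theorem of Archdeacon~\cite{Archdeacon} and Miller~\cite{Miller} on the Euler genus of two graphs glued at two vertices. Joret and Wood also need an extremal independent set, a tree structure on it, and a large system of linear inequalities. Boulch, Colin de Verdi\`ere and Nakamoto~\cite{BCN} avoided the gluing theorem by an argument with matchings and homotopy classes, at the price of the bound $163g-164$ (for $g\geq4$). Recently, Delecroix, Fontaine and de~Mesmay~\cite{DFM} obtained a linear bound for the more general $k$-irreducible triangulations of orientable surfaces, again with a much larger constant. We prove the following.

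\begin{theorem}
\label{thm:Main}
If $G$ is an irreducible triangulation of a surface with Euler genus $g\geq1$, then
$$|V(G)|\leq\min\{11g,\,13g-4\}\enspace.$$
\end{theorem}

The proof uses no topology beyond Euler's formula, and none of the results above. Sulanke~\cite{SulankeLow} constructed irreducible triangulations with $\lfloor 11g/2\rfloor$ vertices of the non-orientable surface with Euler genus $g$. So the constant $11$ is at most twice the optimal one.

\section{Background Lemmas}

Let $v$ be a vertex of a triangulation $G$. The edges opposite to $v$ in the faces at $v$ form a cycle $L_v$ through the neighbours of $v$, called its \emph{link}. A \emph{chord at $v$} is an edge of $G$ joining two non-consecutive vertices of $L_v$. Two chords $ab$ and $cd$ at $v$ \emph{cross}, and form a \emph{crossing pair at $v$}, if their ends are distinct and occur on $L_v$ in the cyclic order $a,c,b,d$. A crossing pair at $v$ is determined by the set of its four ends.

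The first lemma collects standard facts (compare~\cite{NO,SulankeGen}). We include the proof.

\begin{lemma}
\label{lem:Chords}
Let $G$ be an irreducible triangulation of a surface other than the sphere. For each vertex $v$, every vertex of $L_v$ is an end of a chord at $v$. Consequently, $G$ has minimum degree at least $4$, and no two vertices of degree $4$ are adjacent.
\end{lemma}

\begin{proof}
Let $x,w,y$ be consecutive on $L_v$, and suppose that no chord at $v$ ends in $w$. Then $x$ and $y$ are the only common neighbours of $v$ and $w$, so $L_v-w$ and $L_w-v$ are internally disjoint paths from $x$ to $y$. If both are single edges, then $G$ is $K_4$ in the sphere. Otherwise they form a cycle, which bounds the disc made of the faces at $v$ or $w$. Contracting $vw$ retriangulates this disc as a wheel, contrary to irreducibility.

A link of length $3$ has no chord, so all degrees are at least $4$. Suppose that $v$ and $w$ are adjacent and have degree $4$, with $L_v=(w,x,z,y)$. Then $wz$ is an edge, so $L_w=(v,x,z,y)$. Now $vwx$, $vxz$ and $wxz$ are faces, so $x$ has degree $3$, a contradiction.
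\end{proof}

The first assertion of the next lemma, with its proof, is from Sulanke~\cite[Theorem~1]{SulankeGen}, who points to similar lemmas of Barnette and of Lawrencenko.

\begin{lemma}
\label{lem:Crossing}
Let $G$ be an irreducible triangulation of a surface other than the sphere. There is a crossing pair at every vertex $v$, and there are at least two if $\deg(v)\geq5$.
\end{lemma}

\begin{proof}
Let $e$ be a chord at $v$, and let $P$ be either path in $L_v$ between the ends of $e$. Let $P'$ be a shortest subpath of $P$ whose ends are joined by a chord $e'$. By Lemma~\ref{lem:Chords}, some chord $f$ has an end in the interior of $P'$. By minimality, its other end is not on $P'$. So $f$ crosses $e'$, which proves the first assertion. Note that if no chord crosses $e$, then all four ends of $e'$ and $f$ lie on $P$.

If $\deg(v)\geq5$, fix one crossing pair, and use Lemma~\ref{lem:Chords} to choose a chord $e$ with an end outside the four ends of this pair. If some chord crosses $e$, we have a second pair. If not, the two choices of $P$ give two different pairs.
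\end{proof}

An \emph{ordering} is a linear order $\prec$ on a subset of $V(G)$. Call $v$ a \emph{saddle} of the ordering if there is a crossing pair $ab,cd$ at $v$ with
$$a,b\;\prec\; v\;\prec\; c,d\enspace.$$
A saddle remains a saddle when more vertices are inserted into the ordering.

Treating an ordering as a height function comes from polyhedral Morse theory~\cite{Banchoff,BK}, where the number of saddle points is at least $g$. Our notion of saddle is more restrictive, and for it the inequality is reversed.

\begin{lemma}
\label{lem:Saddles}
In a triangulation $G$ of a surface with Euler genus $g$, every ordering has at most $g$ saddles.
\end{lemma}

\begin{proof}
Let $v_1\prec\dots\prec v_k$ be the saddles. For each $i$, choose a crossing pair $a_ib_i,c_id_i$ at $v_i$ with $a_i,b_i\prec v_i\prec c_i,d_i$, and let $T_i$ be the edge set of the triangle $v_ia_ib_i$. The cycle space of $G$ over $\mathbb{Z}_2$ has dimension $|E(G)|-|V(G)|+1=|F(G)|-1+g$. Fix a face $f_0$. It suffices to show that $T_1,\dots,T_k$ and the boundaries of the faces other than $f_0$ are linearly independent.

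Suppose that $Z:=\sum_{i\in I}T_i$ is the sum of the boundaries of a set $B\subseteq F(G)-\{f_0\}$. Colour the faces in $B$ black and the others white. Then $Z$ consists of the edges whose two faces differ in colour. If $I=\emptyset$, then all faces have the colour of $f_0$, so $B=\emptyset$.

Otherwise let $j:=\max I$. For $i<j$, all vertices of $T_i$ precede $v_j$. Hence the edges of $Z$ at $v_j$ are exactly $v_ja_j$ and $v_jb_j$, and no edge of $Z$ meets $c_j$ or $d_j$. Around $v_j$ the colour therefore changes just at $v_ja_j$ and $v_jb_j$. Since the two chords cross, the faces containing $v_jc_j$ and the faces containing $v_jd_j$ have opposite colours. But all faces at $c_j$ have one colour, all faces at $d_j$ have one colour, and these colours agree because $c_jd_j$ is an edge. This is a contradiction.
\end{proof}

In homological terms, the triangles $v_ia_ib_i$ and $v_jc_jd_j$ have a triangular matrix of mod~$2$ intersection numbers, with ones on the diagonal. Bounding genus by the rank of such intersection matrices is a known technique; see for instance Fulek and Kyn\v{c}l~\cite{FK}.

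\section{A Simple Proof}
\label{sec:Simple}

The main idea is already visible in the bound $15g$. From now on, $G$ is an irreducible triangulation of a surface with Euler genus $g\geq1$, and $n:=|V(G)|$.

Order $V(G)$ uniformly at random. By Lemma~\ref{lem:Crossing}, each vertex $v$ has a crossing pair $ab,cd$. Of the $120$ relative orders of $v,a,b,c,d$, exactly $8$ satisfy
$$a,b\prec v\prec c,d\qquad\text{or}\qquad c,d\prec v\prec a,b\enspace.$$
So this pair makes $v$ a saddle with probability $\frac1{15}$. The expected number of saddles is at least $\frac{n}{15}$, and Lemma~\ref{lem:Saddles} gives $n\leq15g$.

Averaging over all orderings is a familiar device. It appears in Lubell's proof of Sperner's theorem~\cite{Lubell}, and Bagchi and Datta~\cite{BD} applied it to the Morse inequalities of a triangulated manifold. What appears to be new here is its combination with Lemmas~\ref{lem:Crossing} and~\ref{lem:Saddles}.

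\section{Proof of Theorem~\ref{thm:Main}}

Two observations improve $15g$ to $11g$:
\begin{itemize}
\item a vertex of degree at least $5$ has a second chance to be a saddle;
\item the vertices of degree $4$ can be placed last, each in its best position.
\end{itemize}
Let $D$ be the set of vertices of degree $4$.

\medskip\noindent\textbf{\boldmath Vertices of Degree at Least $5$:}
Order $V(G)$ uniformly at random, and let $v\notin D$. By Lemmas~\ref{lem:Chords} and~\ref{lem:Crossing}, there are two crossing pairs at $v$. For $i=1,2$, let $A_i$ be the event that the $i$-th pair makes $v$ a saddle, so $\Pr(A_i)=\frac1{15}$. Some end $x$ of the second pair is not an end of the first pair. Let $y$ be an end of the chord of the second pair that avoids $x$. The event $A_2$ requires $x$ and $y$ to be on opposite sides of $v$.

Generate the ordering by inserting the vertices one at a time, each into a uniformly random gap. Begin with $v$ and the four ends of the first pair, then insert $y$ if it is not yet present, and then insert $x$. Given $A_1$, the vertex $x$ has $6$ or $7$ gaps available, and exactly $3$ of them are on the side of $v$ opposite to $y$. Thus $\Pr(A_2\mid A_1)\leq\frac12$, and $v$ is a saddle with probability at least
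$$\Pr(A_1\cup A_2)\geq\tfrac1{15}+\tfrac1{15}-\tfrac1{30}=\tfrac1{10}\enspace.$$
Each vertex of $D$ is a saddle with probability $\frac1{15}$, as in Section~\ref{sec:Simple}. By Lemma~\ref{lem:Saddles},
\begin{equation}
\label{eqn:All}
\tfrac1{15}|D|+\tfrac1{10}(n-|D|)\leq g\enspace.
\end{equation}

\medskip\noindent\textbf{\boldmath Vertices of Degree $4$:}
This time order only $V(G)-D$ uniformly at random. Fix a crossing pair at each $v\in D$. By Lemma~\ref{lem:Chords}, its four ends lie outside $D$. With probability $\frac13$, both ends of one chord precede both ends of the other. Whenever this happens, insert $v$ between the two chords, which makes it a saddle. By Lemma~\ref{lem:Saddles},
\begin{equation}
\label{eqn:Four}
\tfrac13|D|\leq g\enspace.
\end{equation}

Inequalities \eqref{eqn:All} and \eqref{eqn:Four} give $3n\leq30g+|D|\leq33g$, that is, $n\leq11g$. Since $11g\leq13g-4$ for $g\geq2$, it remains to show that $n\leq9$ when $g=1$.

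\medskip\noindent\textbf{The Projective Plane:}
This case follows from Barnette's classification~\cite{Barnette}. Here is a direct argument, modelled on the count of vertices with three neighbours in a small set in~\cite{NO,JW}.

Let $g=1$. By Euler's formula, $|E(G)|=3n-3$ and $|F(G)|=2n-2$. So some vertex $v$ has degree at most $5$. Let $Q$ be the set of four ends of a crossing pair at $v$. We claim that every vertex $w\notin Q\cup\{v\}$ has at least three neighbours in $Q$.

If $w$ is adjacent to $v$, then $L_v$ has vertex set $Q\cup\{w\}$, and the claim follows from Lemma~\ref{lem:Chords}. Suppose then that $w$ is not adjacent to $v$ and has at most two neighbours in $Q$. Order $Q\cup\{v\}$ so that $v$ is a saddle, and take a crossing pair at $w$. At most two of its ends are already ordered. If each chord has one ordered end, insert its other end next to that one. Otherwise one chord has no ordered end; insert any missing ends of the other chord anywhere, and then put both ends of this chord last. In either case one chord precedes the other, and inserting $w$ between them creates a second saddle. This contradicts Lemma~\ref{lem:Saddles}, and proves the claim.

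Hence at least $4+3(n-5)$ edges have exactly one end in $Q$. Each such edge lies on two faces, and each face contains at most two such edges. Therefore
$$4+3(n-5)\leq|F(G)|=2n-2\enspace,$$
so $n\leq9$. This completes the proof of Theorem~\ref{thm:Main}.\qed

\end{document}
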